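\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\vI}{\textup{I}}
\newcommand{\vII}{\textup{II}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}
\title{Direct Products and Composition Factors of Finite Groups\\ in Optimal Weisfeiler-Leman Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Krull-Remak-Schmidt theorem for the $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL) on finite groups. For every $k\geq 3$, and for both Version~I and Version~II of the algorithm, two groups are indistinguishable by $k$-WL if and only if their indecomposable direct factors can be matched in pairs that are indistinguishable by $k$-WL. For $k=2$ this is false. Brachter and Schweitzer had obtained such a matching for Version~II and $k\geq 5$, with a loss of one dimension.

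Consequently the Weisfeiler-Leman dimension of a direct product equals the largest dimension of a factor, with a single exception: a product of groups of dimension $2$ can have dimension~$3$.

We also show that Version~II determines the composition factors of a group in dimension~$2$, which is optimal, and hence that Version~I does so in dimension~$3$. The previous bound was~$5$.
\end{abstract}

\section{Introduction}
The $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL) colors the $k$-tuples of a finite structure, and in doing so evaluates every invariant that counting logic can express with $k+1$ variables. Brachter and Schweitzer~\cite{BS20} adapted it to finite groups. In their Version~I the algorithm starts from the multiplication relation on the entries of a tuple, and in Version~II from the subgroup that the entries generate. For $J\in\{\vI,\vII\}$ we write $G\equiv^J_k H$ if Version~$J$ of $k$-WL does not distinguish $G$ from $H$. The Weisfeiler-Leman dimension $\dim_J(G)$ is the least $k\geq 2$ for which $G\equiv^J_k H$ forces $G\cong H$.

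This dimension is unbounded, by recent work of Chen and Li~\cite{CL26}. The relations $\equiv^J_k$ thus form an infinite hierarchy of approximations to isomorphism, and one may ask which of the classical uniqueness theorems hold on each level. Brachter and Schweitzer~\cite{BS22} gave two answers. Their main theorem concerns direct products: if $k\geq 5$ and $G_1\times\dots\times G_d\equiv^{\vII}_k H$, then $H=H_1\times\dots\times H_d$ with $G_i\equiv^{\vII}_{k-1}H_i$ for all $i$. They also proved that groups with $G\equiv^{\vI}_5H$ have the same composition factors.

The first statement passes from level $k$ to level $k-1$. It therefore does not characterize either relation, and it leaves open whether direct products can raise the dimension.

\paragraph{Contribution}
Our main result removes the loss of one dimension, covers both versions, and determines the exact range of $k$.

\begin{thm}\label{thm:main}
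Let $J\in\{\vI,\vII\}$ and $k\geq 3$, and let $G=G_1\times\dots\times G_d$. Then $G\equiv^J_k H$ if and only if there is a decomposition $H=H_1\times\dots\times H_d$ with $G_i\equiv^J_k H_i$ for all $i$. For $k=2$ this equivalence fails in both versions.
\end{thm}

In other words, for $k\geq 3$ the $\equiv^J_k$-classes form a free commutative monoid under direct products, whose basis consists of the classes of indecomposable groups. The proof also controls the number of refinement rounds (Theorem~\ref{thm:rank}). For the dimension we obtain an exact formula.

\begin{cor}\label{cor:dim}
Let $m=\max_i\dim_J(G_i)$. If $m\geq 3$, then $\dim_J(G_1\times\dots\times G_d)=m$. If $m=2$, then the product has dimension $2$ or $3$, and both values occur in both versions.
\end{cor}

Our second result concerns composition factors.

\begin{thm}\label{thm:comp}
If $G\equiv^{\vII}_2H$, then $G$ and $H$ have the same composition factors, with multiplicities. In particular this holds if $G\equiv^{\vI}_3H$.
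\end{thm}

For Version~II this cannot be improved. The one-dimensional analogue of Version~II only counts the elements of each order, and by Piwek~\cite{Piw24} these counts do not even determine solvability. Theorem~\ref{thm:comp} relies on the classification of finite simple groups, whereas Theorem~\ref{thm:main} does not.

\paragraph{Techniques}
We describe $\equiv^J_k$ by the numbers of solutions of certain systems of equations. This is the homomorphism counting method of Lov\'asz~\cite{Lov67} and Dvo\v{r}\'ak~\cite{Dvo10}. The numbers are positive and multiplicative, so direct factors can be cancelled at no cost.

The factors $G_i$ themselves are not canonical subgroups. We replace $G_i$ by the set $T_i$ of elements whose $i$-th component dominates all others with respect to a filtration of the center. The sets $T_i$ are pairwise disjoint, and their family is definable with four variables. Every element of $T_i$ therefore records the index $i$, so no variable has to be set aside to remember it. An induction over the filtration then recovers the solution counts of $G_i$ from those of $T_i$. Two ingredients are adapted from~\cite{BS22}: the non-commuting graph on elements with large centralizers, and the idea of filtering the center. To reach $k=3$ we add a purity criterion for a central decomposition to come from a direct one.

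For composition factors the obstacle is that $2$-WL only sees pairs and has no access to the multiplication relation. We show that pairs suffice to reconstruct the permutation action of a group on simple factors of its socle. The tool is a generation theorem of Burness, Guralnick and Harper~\cite{BGH21}.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:wl} relates the algorithm to systems of equations and collects definability rules. Theorem~\ref{thm:main} and Corollary~\ref{cor:dim} are proved in Section~\ref{sec:direct}, and Theorem~\ref{thm:comp} in Section~\ref{sec:comp}.

\paragraph{Further related work}
Grochow and Levet~\cite[Theorem 5.1]{GL} showed that the direct product theorem of~\cite{BS22} needs only logarithmically many extra rounds, again for $k\geq5$ and with a loss of one dimension. Johnson, Levet, Vojt\v{e}chovsk\'y and Widholm~\cite{JLVW} study products of boundedly generated groups that are perfect or centerless. Polynomial-time algorithms for finding direct decompositions are due to Kayal and Nezhmetdinov~\cite{KN09} and to Wilson~\cite{Wil10}. Homomorphism counts for relational structures are treated in~\cite{DJR21}, and cancellation laws for homomorphism indistinguishability of graphs in~\cite{Sep23}. Our examples for $k=2$ use the link between $2$-WL and commuting graphs of groups of class two and exponent $p$, which appears in Brachter's thesis~\cite[Lemma 6.2.1]{Bra23}.

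\section{Preliminaries}\label{sec:prelim}

\paragraph{Groups}
All groups are finite. We write $Z(G)$, $G'$, $\Phi(G)$, $R(G)$ and $\soc(G)$ for the center, derived subgroup, Frattini subgroup, solvable radical and socle, and we put $[x,y]=xyx^{-1}y^{-1}$. The subgroup generated by the $m$-th powers is $G^m$, and
\[
V_m(G):=G^mG'.
\]
Tuples $\bar g$ and $\bar h$ have the same \emph{marked type} if $g_i\mapsto h_i$ extends to an isomorphism $\langle\bar g\rangle\to\langle\bar h\rangle$. A subgroup $B$ of an abelian group $A$ is \emph{pure} if $B\cap A^m=B^m$ for all $m$. Pure subgroups of finite abelian groups are direct factors~\cite[Section 4.3]{Rob96}.

\paragraph{Direct products}
A group is \emph{indecomposable} if it is non-trivial and not a direct product of two non-trivial groups. By an \emph{abelian direct factor} we always mean a non-trivial one. Given $G=G_1\times\dots\times G_d$, we let $\hat G_i$ be the product of the $G_j$ with $j\neq i$, and we write $x=x_i\hat x_i$ with $x_i\in G_i$ and $\hat x_i\in\hat G_i$.

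\begin{lem}[Krull-Remak-Schmidt, {\cite[Section 3.3]{Rob96}}]\label{lem:krs}
If $G=G_1\times\dots\times G_d=H_1\times\dots\times H_e$ with indecomposable factors, then $d=e$, and after reordering $G_i\cong H_i$ and $G_iZ(G)=H_iZ(G)$ for all $i$.
\end{lem}

\section{Weisfeiler-Leman Algorithms \& Systems of Equations}\label{sec:wl}

\subsection{The Algorithm and its Logic}
Let $k\geq 2$. In Version~I, the initial color of a $k$-tuple $\bar g$ lists the valid equations $g_i=g_j$ and $g_ig_j=g_l$. In Version~II it is the marked type of $\bar g$, or equivalently the list of valid equations $w(\bar g)=1$. A round of refinement appends to the color $\chi(\bar g)$ the multiset of the vectors $(\chi(\bar g_{1\leftarrow x}),\dots,\chi(\bar g_{k\leftarrow x}))$ for $x\in G$, where $\bar g_{j\leftarrow x}$ has $x$ as its $j$-th entry. We have $G\equiv^J_kH$ if after every round each color occurs equally often in $G$ and in $H$.

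An \emph{atom} is an equation in at most $k$ distinct variables. It has the form $x=y$ or $xy=z$ if $J=\vI$, and the form $w=1$ for an arbitrary word $w$ if $J=\vII$. The logic $\mathcal C^J_k$ has the $k+1$ variables $x_0,\dots,x_k$, these atoms, Boolean connectives and the quantifiers $\exists^{\geq m}$. We write $G\equiv^J_{k,r}H$ if $G$ and $H$ satisfy the same $\mathcal C^J_k$-sentences of quantifier rank at most $r$.

Each version is the usual $k$-WL on the relational structure given by the atoms. The first part of the next lemma is thus the theorem of Cai, F\"urer and Immerman~\cite{CFI92}, under which quantifier rank and number of rounds agree up to an additive $k$. The second part is~\cite[Theorem 3.5]{BS20}.

\begin{lem}\label{lem:logic}
Let $k\geq2$.
\begin{enumerate}
\item $G\equiv^J_kH$ if and only if $G\equiv^J_{k,r}H$ for all $r$.
\item $G\equiv^{\vI}_{k+1}H\Longrightarrow G\equiv^{\vII}_{k}H\Longrightarrow G\equiv^{\vI}_{k}H$.
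\end{enumerate}
\end{lem}

\subsection{Counting Solutions}
\begin{dfn}
Over any relational signature, \textbf{counting terms} in the variables $x_0,\dots,x_k$ are built from the constant $1$ and the indicator functions $[\alpha]$ of atomic formulas $\alpha$, using products and the summations $\sum_{x_i}$. The \textbf{depth} of a term is the nesting depth of its summation signs. A term without free variables is \textbf{closed}.
\end{dfn}

The following is a form of Dvo\v{r}\'ak's theorem~\cite{Dvo10,DJR21}. We include the short proof.

\begin{lem}\label{lem:terms}
Two finite structures satisfy the same counting sentences with $k+1$ variables and quantifier rank at most $r$ if and only if every closed counting term of depth at most $r$ has the same value in both.
\end{lem}
\begin{proof}
Let both structures have at most $n$ elements. By induction on a term $\tau$ of depth at most $r$, each condition $\tau=m$ is expressed in both structures by one formula of rank at most $r$. Indeed, for a product we take a disjunction over the values of the factors, and for a sum a disjunction over the ways in which the values of the summands can be distributed.

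Conversely, the indicator function of a formula of rank at most $r$ equals, in both structures, one rational linear combination of terms of depth at most $r$ with no further free variables. Negation and conjunction correspond to $1-f$ and $fg$. If $f$ represents $\psi$, then $P(\sum_xf)$ represents $\exists^{\geq m}x\,\psi$, where $P$ is a polynomial with $P(j)=[j\geq m]$ for $0\leq j\leq n$.
\end{proof}

Let $\tau$ be a closed term over the atoms of $\mathcal C^J_k$. Give each summation sign its own unknown, and move all sums to the front. This yields a system of group equations in a set $W$ of unknowns, and $\tau(X)$ is the number of its solutions $W\to X$ in the group $X$. The constant map $1$ is a solution, and solutions in a direct product are pairs of solutions. Hence
\begin{equation}\label{eq:mult}
\tau(X)\geq1\qquad\text{and}\qquad\tau(X\times Y)=\tau(X)\tau(Y).
\end{equation}
Together with Lemma~\ref{lem:terms} this gives a cancellation law.

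\begin{cor}\label{cor:cancel}
Let $k\geq2$ and $K\equiv^J_{k,r}L$. Then $G\times K\equiv^J_{k,r}H\times L$ if and only if $G\equiv^J_{k,r}H$. The same holds for $\equiv^J_k$.
\end{cor}

\subsection{Definability with Four Variables}
\begin{dfn}
A relation on groups, possibly depending on integer parameters, is \textbf{definable} if for every $n\geq2$ and every choice of the parameters one $\mathcal C^{\vI}_3$-formula of quantifier rank $O(\log n)$ defines it in all groups of order $n$. The implied constant may not depend on the parameters. A family of subsets $(X_t)_{t\in G}$ is \textbf{definable} if the relation $x\in X_t$ is.
\end{dfn}

Such formulas are available in $\mathcal C^J_k$ for both $J$ and all $k\geq3$. Since variables can be reused, a definable relation can be used like an atom in a formula with four variables. Every definition below nests only a bounded number of the following constructions, so the quantifier rank stays in $O(\log n)$.

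\begin{lem}\label{lem:definable}
\begin{enumerate}
\item The relations $x=1$, $y=x^m$, $z=[x,y]$ and $|C_G(x)|=m$ are definable, and so is the transitive closure of a definable binary relation.
\item Let $X_t$ and $Y_t$ be definable families. Then their Boolean combinations and the families $X_tY_t$, $\{x^m\mid x\in X_t\}$, $\{[x,y]\mid x\in X_t,\ y\in Y_t\}$ and $\langle X_t\rangle$ are definable. So are the conditions $X_t\subseteq Y_{t'}$ and $|X_t|=m$.
\end{enumerate}
In particular $V_m(X_t)$ is definable if $X_t$ is a definable family of subgroups.
\end{lem}
\begin{proof}
The identity is defined by $xx=x$, and $z=[x,y]$ by $\exists u\,(zy=u\wedge\exists z\,(xy=z\wedge ux=z))$. Counting gives the orders of centralizers. For powers we reduce $m$ modulo $n$ and use repeated squaring. For a transitive closure we double the path length $\lceil\log_2n\rceil$ times.

The set $X_tY_t$ is defined by $\exists x\exists y\,(x\in X_t\wedge y\in Y_t\wedge xy=z)$, which uses the four variables $t,x,y,z$. Powers and commutators are treated in the same way. We obtain $\langle X_t\rangle$ by squaring the set $X_t\cup\{1\}$ a total of $\lceil\log_2n\rceil$ times. The remaining claims are clear.
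\end{proof}

\section{WL-Refinement and Direct Products}\label{sec:direct}
We first remove abelian direct factors. We then locate the remaining factors, first modulo the center and then inside it, and finally compare their solution counts.

\subsection{Abelian Direct Factors}
For a prime $p$ and $h\geq0$ put
\[
U_{p,h}(G):=\{z\in Z(G)^{p^h}\mid z^p=1\}.
\]
This subgroup is definable. Like $V_m$, the operator $U_{p,h}$ commutes with direct products. The next lemma is a variant of the description of splitting elements in~\cite{BS22}.

\begin{lem}\label{lem:split}
Let $q=p^{h+1}$. If $G$ has no cyclic direct factor of order $q$, then $U_{p,h}(G)\leq V_q(G)$.
\end{lem}
\begin{proof}
Suppose that $z\in U_{p,h}(G)\setminus V_q(G)$, and write $z=w^{p^h}$ with $w\in Z(G)$. Then $w$ and its image in $G/V_q(G)$ both have order $q$. This quotient is abelian of exponent $q$, so the image of $w$ generates a direct factor of it. Hence there is a homomorphism $\pi\colon G\to\langle w\rangle$ with $\pi(w)=w$. As $w$ is central, $G=\langle w\rangle\times\ker\pi$.
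\end{proof}

\begin{cor}\label{cor:abelian}
The number of cyclic factors of order $q=p^{h+1}$ in a decomposition of $G$ into indecomposable groups is $\log_p|U_{p,h}(G):U_{p,h}(G)\cap V_q(G)|$. In particular, the condition that this number has a given value is definable.
\end{cor}
\begin{proof}
The index is multiplicative under direct products. It is $p$ for the cyclic group of order $q$, and by Lemma~\ref{lem:split} it is $1$ for every other indecomposable group.
\end{proof}

\subsection{Direct Factors Modulo the Center}
In this subsection $Z:=Z(G)$. The following criterion only involves subgroups, which is why four variables suffice to express it.

\begin{lem}\label{lem:pure}
Let $A,B\leq G$ satisfy $G=AB$, $[A,B]=1$ and $A\cap B=Z$. There is a decomposition $G=G_1\times G_2$ with $A=G_1Z$ and $B=G_2Z$ if and only if
\begin{equation}\label{eq:pure}
V_m(A)\cap V_m(B)=Z^m\qquad\text{for all $m$ dividing $|G|$.}
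\end{equation}
\end{lem}
\begin{proof}
Given such a decomposition, we have $V_m(A)=V_m(G_1)\times Z(G_2)^m$ and $V_m(B)=Z(G_1)^m\times V_m(G_2)$. These groups intersect in $Z^m$.

Conversely, assume~\eqref{eq:pure}. It then holds for all $m\geq 1$, since both sides depend only on $\gcd(m,|G|)$. Consider
\[
\iota\colon Z\to A/A'\times B/B',\qquad z\mapsto(zA',zB').
\]
The case $m=|G|$ shows that $\iota$ is injective. Moreover, $\iota(z)$ is an $m$-th power exactly when $z\in V_m(A)\cap V_m(B)$. So the image of $\iota$ is pure, and $\iota$ has a left inverse. This gives homomorphisms $\alpha\colon A\to Z$ and $\beta\colon B\to Z$ with $\alpha(z)\beta(z)=z$ for all $z\in Z$.

By Fitting's lemma, $Z=Z_1\times Z_2$ with $\alpha$-invariant subgroups $Z_i$ such that $\alpha$ is nilpotent on $Z_1$ and bijective on $Z_2$. Then $\beta$ also preserves both subgroups, and it is bijective on $Z_1$. With the projections $\pi_i\colon Z\to Z_i$, put
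\[
\alpha':=(\alpha|_{Z_2})^{-1}\pi_2\,\alpha\colon A\to Z_2,\qquad
\beta':=(\beta|_{Z_1})^{-1}\pi_1\,\beta\colon B\to Z_1.
\]
These maps restrict to $\pi_2$ and $\pi_1$ on $Z$. Hence $G_1:=\ker\alpha'$ and $G_2:=\ker\beta'$ satisfy $A=G_1Z_2$, $B=G_2Z_1$ and $G_i\cap Z=Z_i$. The two kernels commute and generate $AB=G$. Their intersection lies in $A\cap B=Z$, so it equals $Z_1\cap Z_2=1$.
\end{proof}

The candidates for $A$ and $B$ come from a variant of the non-abelian components of~\cite{BS22}.

\begin{dfn}
Let $M$ be the set of those $x\in G\setminus Z$ that are not a product of two elements whose centralizers both have larger order than $C_G(x)$. Join two elements of $M$ if they do not commute, and let $K_1,\dots,K_m$ be the connected components of this graph. For $I\subseteq\{1,\dots,m\}$ put $N_I:=\langle Z,K_j\mid j\in I\rangle$. For $t\in G$ put
\[
I(t):=\{j\mid[t,K_j]\neq1\},\qquad A_t:=N_{I(t)},\qquad B_t:=N_{\{1,\dots,m\}\setminus I(t)}.
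\]
We call $t\notin Z$ \textbf{splitting} if $A_t$ and $B_t$ satisfy~\eqref{eq:pure}. A splitting element $t$ is a \textbf{marker} if $A_t$ is inclusion-minimal among the groups $A_{t'}$ with $t'$ splitting.
\end{dfn}

\begin{lem}\label{lem:markers}
The family $A_t$ and the set of markers are definable. If $G=G_1\times\dots\times G_d$ with non-abelian indecomposable factors, then $\{A_t\mid t\text{ is a marker}\}=\{G_1Z,\dots,G_dZ\}$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:definable}. The set $M$ and the relation of lying in the same component are definable. An element $x\in M$ lies in a $K_j$ with $j\in I(t)$ if and only if some $y$ in its component has $[t,y]\neq1$. So $A_t$ and $B_t$ are definable, and hence so are the splitting elements and the markers.

By induction on $|G:C_G(x)|$, every $x\in G$ is a product of elements of $M\cup Z$. Different components commute elementwise. Thus $G=A_tB_t$, $[A_t,B_t]=1$ and $A_t\cap B_t=Z$, so Lemma~\ref{lem:pure} applies to $A_t$ and $B_t$. Each element of $K_j$ is non-central and therefore fails to commute with some element of $K_j$. It follows that every index set $I$ equals $I(t)$, where $t$ is a product of one element from each $K_j$ with $j\in I$.

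If $x_i$ and $\hat x_i$ are both non-central, then $C_G(x)=C_G(x_i)\cap C_G(\hat x_i)$ is properly contained in both centralizers, so $x\notin M$. Hence every element of $M$ lies in exactly one $G_iZ$. Adjacent elements lie in the same one, and so does each component $K_j$. Let $I_i:=\{j\mid K_j\subseteq G_iZ\}$. The groups $N_{I_i}/Z\leq G_iZ/Z$ generate the direct product $G/Z=\prod_iG_iZ/Z$, which forces $N_{I_i}=G_iZ$. If $I(t)=I_i$, then $A_t=G_iZ$ and $B_t=\hat G_iZ$, so $t$ is splitting.

Conversely, let $t$ be splitting. Then $A_t=LZ\neq Z$ for a direct factor $L$ of $G$. By Lemma~\ref{lem:krs}, $A_t$ contains some $G_iZ$. The groups $G_iZ$ are pairwise incomparable, so they are exactly the minimal ones.
\end{proof}

\subsection{Separating the Factors Inside the Center}
The groups $G_iZ(G)$ overlap in the center. We now shrink them to disjoint sets that still contain $G_i\setminus\{1\}$.

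Fix $n\geq2$. Write $n=p_1\cdots p_a$ with primes $p_1\leq\dots\leq p_a$, and put $e_b:=p_1\cdots p_b$ and $e_0:=1$. For a group $X$ of order dividing $n$ define the subgroups
\[
L_{b,h}(X):=\{z\in Z(X)\mid z^{e_{b-1}}\in U_{p_b,h}(X)\}\qquad(1\leq b\leq a,\ 0\leq h\leq a).
\]
They decrease as $h$ grows. The group $L_{b,0}(X)$ consists of the central $z$ with $z^{e_b}=1$. Since $U_{p_b,a}(X)=1$, the group $L_{b,a}(X)$ consists of those with $z^{e_{b-1}}=1$. We thus have a chain
\[
X\geq Z(X)=L_{a,0}\geq L_{a,1}\geq\dots\geq L_{a,a}=L_{a-1,0}\geq\dots\geq L_{1,a}=1.
\]
We relabel it as $X=L_0\geq L_1\geq\dots\geq L_s=1$ with $s=a^2+1$. Here $L_1=Z(X)$, and every later step is of the form $L_{b,h}\geq L_{b,h+1}$. Each $L_\ell$ is definable, and $L_\ell(X\times Y)=L_\ell(X)\times L_\ell(Y)$.

\begin{dfn}
The \textbf{level} of $x\in X$ is $\lambda(x):=\max\{\ell\mid x\in L_\ell(X)\}$. If $G=G_1\times\dots\times G_d$ has order $n$, the \textbf{territory} of $G_i$ is
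\[
T_i:=\{x\in G\mid\lambda(x_i)<\lambda(\hat x_i)\}.
\]
\end{dfn}

Only the identity has level $s$, and the level of $x\in G$ is the least level of a component $x_i$. So the territories are pairwise disjoint, and $G_i\setminus\{1\}\subseteq T_i\subseteq G\setminus\{1\}$. For $\ell<s$ we have
\begin{equation}\label{eq:territory}
x\in T_i\text{ and }\lambda(x)=\ell\quad\Longleftrightarrow\quad\lambda(x_i)=\ell\text{ and }\hat x_i\in L_{\ell+1}(\hat G_i).
\end{equation}

\begin{lem}\label{lem:territory}
There is a definable relation $\sim$ such that, whenever $G=G_1\times\dots\times G_d$ with non-abelian indecomposable factors, $x\sim y$ holds if and only if $x$ and $y$ lie in a common territory.
\end{lem}
\begin{proof}
Let $x$ have level $\ell<s$. Then $x\in T_i$ if and only if $\hat x_i\in L_{\ell+1}(\hat G_i)$. We express this condition through the group $A:=G_iZ(G)$. For $\ell=0$ it says that $x\in A$.

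For $\ell\geq1$, let the step $L_\ell\geq L_{\ell+1}$ be $L_{b,h}\geq L_{b,h+1}$. Put $p:=p_b$, $q:=p^{h+1}$ and $z:=x^{e_{b-1}}\in U_{p,h}(G)$. The factor $G_i$ has no abelian direct factor, so $z_i\in U_{p,h}(G_i)\leq V_q(G_i)$ by Lemma~\ref{lem:split}. As $V_q(A)=V_q(G_i)\times Z(\hat G_i)^q$ and $\hat z_i^{\,p}=1$, we get
\[
z\in V_q(A)\iff\hat z_i\in Z(\hat G_i)^q\iff\hat z_i\in U_{p,h+1}(\hat G_i)\iff\hat x_i\in L_{\ell+1}(\hat G_i).
\]
Now substitute $A_t$ for $A$ in these conditions and take the disjunction over all $\ell<s$. This gives a definable family $X_t$ with $X_t=T_i$ whenever $A_t=G_iZ(G)$. By Lemma~\ref{lem:markers} we can define $x\sim y$ to mean that $x,y\in X_t$ for some marker $t$.
\end{proof}

\subsection{General Case}
Fix $J$, $k\geq3$ and $r\geq1$. For a group $G$ of order $n$, let $\mathfrak G$ be the structure on $G$ with the following relations:
\begin{itemize}
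\item those given by the atoms of $\mathcal C^J_k$, where some of the variables may be replaced by the constant~$1$;
\item the unary relations $\lambda(x)=\ell$ and $x\in L_\ell$ for all $\ell$.
\end{itemize}
All of them are defined by $\mathcal C^J_k$-formulas of rank $O(\log n)$. For such structures and their substructures, $\equiv$ denotes agreement on all counting sentences with $k+1$ variables and rank at most $r$.

In the next two lemmas, $G=G_1\times\dots\times G_d$ and $H=H_1\times\dots\times H_e$ have order $n$ and non-abelian indecomposable factors. We denote the associated structures by $\mathfrak G$ and $\mathfrak H$, and the substructures induced on the territories by $\mathfrak T_1,\dots,\mathfrak T_d$ and $\mathfrak T^*_1,\dots,\mathfrak T^*_e$.

\begin{lem}\label{lem:match}
There is an absolute constant $c$ with the following property. If $G\equiv^J_{k,r'}H$ with $r'\geq r+c\log_2n$, then $\mathfrak G\equiv\mathfrak H$, $d=e$, and after reordering $\mathfrak T_i\equiv\mathfrak T^*_i$ for all $i$.
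\end{lem}
\begin{proof}
The first claim follows by replacing the relations with their definitions.

For a formula $\psi$ over the new signature and a variable $x_j$, we construct a $\mathcal C^J_k$-formula $\psi^j$ whose free variables are among $x_j$ and those of $\psi$. Whenever all these variables take values in one territory of $G$ or $H$, the formula $\psi^j$ will hold in the group if and only if $\psi$ holds in that territory. Atomic formulas are replaced by their definitions, and Boolean connectives are kept. Let $\psi=\exists^{\geq m}x_i\,\theta$. If $i\neq j$, put
\[
\psi^j:=\exists^{\geq m}x_i\,(x_i\sim x_j\wedge\theta^{\,i}).
\]
If $i=j$ and $\psi$ has a free variable $x_l$, then $l\neq i$ and we put $\psi^j:=\psi^l$. If $i=j$ and $\psi$ is a sentence, we first permute the variable names in $\psi$ to achieve $i\neq j$. No new variable is needed, and the rank of $\psi^j$ exceeds that of $\psi$ by $O(\log n)$.

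Among the finitely many structures $\mathfrak T_i$ and $\mathfrak T^*_i$, each $\equiv$-class is singled out by a sentence $\psi$ of rank at most $r$. The formula $x_0\sim x_0\wedge\psi^0$ defines the union of the territories in that class. If $c$ is large enough, it has equally many solutions in $G$ and in $H$. Equivalent structures have the same size, so each class contains equally many territories of $G$ and of $H$.
\end{proof}

\begin{lem}\label{lem:peel}
If $\mathfrak G\equiv\mathfrak H$ and $\mathfrak T_i\equiv\mathfrak T^*_i$, then $G_i\equiv^J_{k,r}H_i$.
\end{lem}
\begin{proof}
Let $\tau$ be a closed term of depth at most $r$ over the atoms of $\mathcal C^J_k$, and consider its system of equations with set of unknowns $W$. A \emph{pattern} is a map $\ell\colon W\to\{0,\dots,s\}$. Patterns are ordered pointwise. For a group $X$ of order dividing $n$, let $\#_\ell(X)$ be the number of solutions $\varphi\colon W\to X$ with $\lambda(\varphi(v))=\ell(v)$ for all $v$. Then
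\[
\#_{\geq\ell}(X):=\sum_{\ell'\geq\ell}\#_{\ell'}(X)
\]
counts the solutions with $\varphi(v)\in L_{\ell(v)}(X)$ for all $v$. As in~\eqref{eq:mult}, this number is positive and multiplicative under direct products. For $X=G$ and $X=H$ it is the value of one closed term of depth at most $r$ in $\mathfrak G$ and in $\mathfrak H$. Lemma~\ref{lem:terms} therefore gives
\begin{equation}\label{eq:whole}
\#_{\geq\ell}(G_i)\cdot\#_{\geq\ell}(\hat G_i)=\#_{\geq\ell}(H_i)\cdot\#_{\geq\ell}(\hat H_i)\qquad\text{for all patterns }\ell.
\end{equation}

Given $\ell$, modify $\tau$ as follows. If $\ell(v)=s$, delete the summation sign of $v$ and substitute $1$ for the variable it binds, dropping any equation in which no variable remains. If $\ell(v)<s$, insert under that sign a factor which requires its variable to have level $\ell(v)$. The result is a closed term of depth at most $r$. Its value in $\mathfrak T_i$ is the number of solutions $\varphi\colon W\to G$ such that every $\varphi(v)$ has level $\ell(v)$ and lies in $T_i\cup\{1\}$.

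Put $\ell^+(v):=\min\{\ell(v)+1,s\}$. By~\eqref{eq:territory}, such a solution is the same as a solution in $G_i$ with levels exactly $\ell$, together with a solution in $\hat G_i$ with levels at least $\ell^+$. The same holds for $H$, so $\mathfrak T_i\equiv\mathfrak T_i^*$ yields
\begin{equation}\label{eq:part}
\#_\ell(G_i)\cdot\#_{\geq\ell^+}(\hat G_i)=\#_\ell(H_i)\cdot\#_{\geq\ell^+}(\hat H_i).
\end{equation}

We prove $\#_\ell(G_i)=\#_\ell(H_i)$ by downward induction on $\ell$. For the constant pattern $s$ both sides are $1$. For any other pattern we have $\ell^+>\ell$, so $\#_{\geq\ell^+}(G_i)=\#_{\geq\ell^+}(H_i)$ by induction. This number is positive, so~\eqref{eq:whole} for the pattern $\ell^+$ gives $\#_{\geq\ell^+}(\hat G_i)=\#_{\geq\ell^+}(\hat H_i)$. This number is positive too, and cancelling it in~\eqref{eq:part} completes the induction.

Summing over all patterns, we obtain $\tau(G_i)=\tau(H_i)$. The claim follows from Lemma~\ref{lem:terms}.
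\end{proof}

\begin{thm}\label{thm:rank}
There is an absolute constant $c$ such that the following holds for $J\in\{\vI,\vII\}$, $k\geq3$ and $r\geq1$. Let $G=G_1\times\dots\times G_d$ and $H=H_1\times\dots\times H_e$ with indecomposable factors. If $G\equiv^J_{k,r'}H$ with $r'\geq r+c\log_2|G|$, then $d=e$, and after reordering $G_i\equiv^J_{k,r}H_i$ for all $i$.
\end{thm}
\begin{proof}
The groups have the same order. For large $c$, Corollary~\ref{cor:abelian} matches their abelian indecomposable factors up to isomorphism. By Corollary~\ref{cor:cancel}, the products of the remaining factors are still $\equiv^J_{k,r'}$-equivalent. If these products are trivial we are done. Otherwise we apply Lemmas~\ref{lem:match} and~\ref{lem:peel} to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\geq3$]
If the factors are pairwise equivalent, then so are the products, by Corollary~\ref{cor:cancel}. Conversely, let $G\equiv^J_kH$. Refine the given decomposition of $G$ into indecomposable factors, and decompose $H$ as well. For every $r$, Theorem~\ref{thm:rank} provides a matching of $\equiv^J_{k,r}$-equivalent factors. There are finitely many matchings, so one of them works for all $r$. Let $H_i$ be the product of the partners of the factors of $G_i$. Then $G_i\equiv^J_kH_i$ by Corollary~\ref{cor:cancel}.
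\end{proof}

\subsection{Dimension Two}
Let $p\geq5$ be a prime, $F:=\F_p^4$ and $\Lambda:=\bigwedge^2F$. The elements $u\wedge v$ are exactly the zeros of the non-degenerate Pfaffian quadratic form $Q$ on the $6$-dimensional space $\Lambda$. A subspace is \emph{anisotropic} if it contains no zero of $Q$ other than $0$. Such subspaces exist in dimensions $0$, $1$ and $2$, and in no larger dimension. For anisotropic $D$, let $P_D$ be the group on $F\oplus\Lambda/D$ with
\[
(u,a)(v,b):=\bigl(u+v,\ a+b+\tfrac12\,u\wedge v\bigr).
\]
It has exponent $p$, and the commutator of $(u,a)$ and $(v,b)$ is $(0,u\wedge v)$. Two elements commute if and only if their $F$-components are linearly dependent. Hence $Z(P_D)=P_D'=\Lambda/D$, so $P_D$ has no abelian direct factor.

\begin{lem}\label{lem:example}
Let $D$ be an anisotropic plane and $E$ an anisotropic line.
\begin{enumerate}
\item $P_D\times C_p\equiv^{\vII}_2P_E$, although $P_E$ has no direct factor of order $p$.
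\item $\dim_{\vII}(P_D)=2$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Both groups have the underlying vector space $F\oplus\F_p^5$. In either group, a pair with independent $F$-components is a free basis of the free group of rank two, class two and exponent $p$. Any other pair generates a subgroup on which multiplication is vector addition, so its marked type is given by its linear relations. The identity map therefore preserves the marked types of all pairs, and hence all colors of $2$-WL.

2. Let $H\equiv^{\vII}_2P_D$. Then $H$ has order $p^8$ and exponent $p$, and it satisfies the law $[[x,y],y]=1$. As $p\neq3$, Levi's theorem~\cite[Section 12.3]{Rob96} shows that $H$ has class at most two. The orders of centralizers are distributed as in $P_D$, so $|Z(H)|=p^4$ and $C_H(x)=\langle x\rangle Z(H)$ for non-central $x$. Identify $H/Z(H)$ with $F$. The commutator then induces a linear map $\Lambda\to Z(H)$ with anisotropic kernel $D^*$. Counting dimensions, $D^*$ is a plane and the map is onto. By the Baer correspondence between such groups and alternating maps, $H\cong P_{D^*}$.

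It remains to map $D$ to $D^*$ by an element of $\mathrm{GL}(F)$. All anisotropic planes over $\F_p$ are isometric, so by Witt's theorem $\mathrm O(Q)$ is transitive on them. The reflections in vectors of $D$ stabilize $D$ and realize both spinor norms. Hence the stabilizer of $D$ meets every coset of $\Omega(Q)$, and $\Omega(Q)$ is transitive as well. Finally, $\Omega(Q)$ is the image of $\mathrm{SL}(F)$ on $\Lambda$~\cite[Chapter 12]{Tay92}.
\end{proof}

By Part~1 and Lemma~\ref{lem:logic}, the equivalence in Theorem~\ref{thm:main} fails for $k=2$ in both versions. This completes the proof of that theorem.

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Theorem~\ref{thm:main} bounds the dimension of the product by $\max\{m,3\}$. Suppose that $G_i\equiv^J_kG_i^*$ with $G_i\not\cong G_i^*$. Replacing $G_i$ by $G_i^*$ gives an equivalent product by Corollary~\ref{cor:cancel}, and a non-isomorphic one by Lemma~\ref{lem:krs}. So the dimension is at least $m$.

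The groups $C_3$ and $C_3\times C_3$ have dimension $2$ in both versions, since the law $(x^2)^2=x$ fails in $C_9$. In Version~II, the product $P_D\times C_p$ has dimension $3$ by Lemma~\ref{lem:example}, while its two factors have dimension $2$. In Version~I, the initial colors of pairs only depend on the identity element and the squaring map. Hence $C_3\times C_3\times C_3$ is $\equiv^{\vI}_2$-equivalent to the non-abelian group of order $27$ and exponent $3$.
\end{proof}

\section{WL-Refinement and Composition Factors}\label{sec:comp}
Besides the odd order theorem and the solvability of the outer automorphism groups of simple groups, we use the following two results.

\begin{thm}[Guralnick, Kunyavski\u{\i}, Plotkin and Shalev~\cite{GKPS06}]\label{thm:gkps}
An element $x$ lies in $R(G)$ if and only if $\langle x,y\rangle$ is solvable for all $y\in G$.
\end{thm}

\begin{thm}[Burness, Guralnick and Harper~{\cite[Theorem 1]{BGH21}}]\label{thm:bgh}
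If every proper quotient of $X$ is cyclic and $x,x'\in X\setminus\{1\}$, then there is $y\in X$ with $\langle x,y\rangle=\langle x',y\rangle=X$.
\end{thm}

\subsection{Reduced Types \& Quotient Groups}
To pass to quotients, we use a fragment of $\mathcal C^{\vII}_2$ that ignores solvable normal subgroups.

\begin{dfn}
The \textbf{reduced type} $\rho(x,y)$ is the marked type of the image of $(x,y)$ in $K/R(K)$, where $K=\langle x,y\rangle$. The logic $\mathcal R$ has three variables, counting quantifiers, the atoms $\rho(x,y)=\theta$, and no equality. We write $G\approx H$ if $G$ and $H$ satisfy the same $\mathcal R$-sentences.
\end{dfn}

Clearly $G\equiv^{\vII}_2H$ implies $G\approx H$, which in turn implies $|G|=|H|$. If a subgroup $L\leq K$ is generated by given words in $x$ and $y$, then $\rho(x,y)$ determines $L/R(L)$ together with the images of these words. This is because $L\cap R(K)\leq R(L)$.

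\begin{lem}\label{lem:transfer}
Let $G\approx H$.
\begin{enumerate}
\item If one $\mathcal R$-formula defines subgroups $C\leq G$ and $C^*\leq H$, then $C\approx C^*$.
\item $G/R(G)\approx H/R(H)$.
\item Let $P\trianglelefteq G$ and $P^*\trianglelefteq H$. If one $\mathcal R$-formula defines both relations $xP=yP$ and $xP^*=yP^*$, then $G/P\approx H/P^*$.
\end{enumerate}
\end{lem}
\begin{proof}
For Part~1 we relativize all quantifiers. For the other parts it suffices to show that the two normal subgroups have the same order $u$, and that the reduced types of pairs of cosets are defined by the same formulas in $G$ and $H$. A sentence about the quotients can then be translated by substituting these formulas and replacing $\exists^{\geq m}$ with $\exists^{\geq mu}$.

In Part~2 the orders agree by Theorem~\ref{thm:gkps}, and reduced types do not change modulo the radical.

In Part~3 the orders agree because we can count the elements of a coset. Let $\bar K=\langle xP,yP\rangle$. For $x'\in xP$ and $y'\in yP$, the group $K=\langle x',y'\rangle$ maps onto $\bar K$, so $K/R(K)$ maps onto $\bar K/R(\bar K)$, respecting the generators. Choose $x'$ and $y'$ with $|K|$ minimal. Then no proper subgroup of $K$ maps onto $\bar K$. So $K\cap P\leq\Phi(K)$ is solvable, and $\rho(x',y')=\rho(xP,yP)$. Thus $\rho(xP,yP)$ is the unique type of least order among the types $\rho(x',y')$. Writing $E$ for the coset relation, the occurrence of a type $\theta$ among them is expressed by
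\[
\exists z\,\bigl(E(x,z)\wedge\exists x\,(E(y,x)\wedge\rho(z,x)=\theta)\bigr).\qedhere
\]
\end{proof}

\subsection{The Action on the Socle}
We call a group \emph{monolithic} if it has a unique minimal normal subgroup and this subgroup is non-abelian. An epimorphism from $L$ onto a monolithic group factors through $L/R(L)$.

\begin{lem}\label{lem:proj}
Let $L\leq X_1\times\dots\times X_m$. Every epimorphism from $L$ onto a monolithic group factors through the image of $L$ in some $X_i$.
\end{lem}
\begin{proof}
Otherwise the kernel $L_i$ of each projection has an image containing the minimal normal subgroup. That subgroup is perfect, so it lies in the image of $[\dots[L_1,L_2],\dots,L_m]\leq\bigcap_iL_i=1$, a contradiction.
\end{proof}

For the rest of this subsection let $G\neq1$ and $R(G)=1$. Then $\soc(G)$ is a direct product of non-abelian simple groups, and its centralizer is trivial. Let $\mu$ be the least order of one of these simple factors. Let $S_1,\dots,S_m$ be the factors of order $\mu$, and put $N:=S_1\times\dots\times S_m$. Let $P$ be the kernel of the action of $G$ on $\{S_1,\dots,S_m\}$ by conjugation. We say that an object is \emph{$\mathcal R$-definable} if one formula defines it in all such groups of a given order.

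\begin{lem}\label{lem:socle}
The value of $\mu$ and the subgroups $N$ and $C_G(N)$ are $\mathcal R$-definable.
\end{lem}
\begin{proof}
Let $x\in G$, and let $M$ be the product of an $\langle x\rangle$-orbit of simple factors of $\soc(G)$. Suppose that $x$ acts non-trivially on $M$. The group $X$ of automorphisms of $M$ induced by $M\langle x\rangle$ is monolithic with minimal normal subgroup $M$, and $X/M$ is cyclic. By Theorem~\ref{thm:bgh}, the image of $x$ belongs to a generating pair of $X$. After multiplication by a power of $x$, the second generator is induced by some $y\in M$. The normal closure of the image of $x$ in $X$ contains $M$ and so equals $X$. We conclude:
\begin{quote}
$(\ast)$ For some $y\in M$, the normal closure of $x$ in $\langle x,y\rangle$ maps onto $X$.
\end{quote}

Let $\nu(x)$ be the largest order of a monolithic quotient of the normal closure of $x$ in $\langle x,y\rangle$, taken over all $y\in G$. Put $\nu(x):=1$ if there is no such quotient. Each condition $\nu(x)=j$ is $\mathcal R$-definable.

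For $1\neq x\in N$, Lemma~\ref{lem:proj} and $(\ast)$ give $\nu(x)=\mu$. Conversely, let $\nu(x)\leq\mu$. By $(\ast)$, every $M$ on which $x$ acts non-trivially is a single $S_i$, and $x$ acts on it as an inner automorphism. So $x$ acts on $\soc(G)$ like an element of $N$, and hence $x\in N$. Thus $\mu$ is the least value of $\nu$ above $1$, and $N=\{x\mid\nu(x)\leq\mu\}$.

Finally, $(\ast)$ shows that $x\in C_G(N)$ if and only if $\langle x,y\rangle$ is solvable for all $y\in N$.
\end{proof}

For $x,y\in N$, let $\Theta(x,y)$ be the set of marked types of those pairs of components $(x_i,y_i)$ that generate $S_i$. By Lemma~\ref{lem:proj}, these are exactly the marked types of the images of $(x,y)$ in the non-abelian simple quotients of $\langle x,y\rangle$ of order $\mu$. So $\rho(x,y)$ determines $\Theta(x,y)$.

\begin{lem}\label{lem:support}
For $x\in N$, the multiset of isomorphism types of the pairs $(S_i,x_i)$ with $x_i\neq1$ is $\mathcal R$-definable. In particular the isomorphism type of $N$ is $\mathcal R$-definable.
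\end{lem}
\begin{proof}
Let $S$ be non-abelian simple of order $\mu$, and let $1\neq a\in S$. By Theorem~\ref{thm:bgh} there is a generating pair $(a,b)$ of $S$. Call its marked type $\theta$. Let $q$ be the number of $b'\in S$ for which $(a,b')$ has type $\theta$, so that $0<q<\mu$. If exactly $j$ indices $i$ satisfy $(S_i,x_i)\cong(S,a)$, then the number of $y\in N$ with $\theta\notin\Theta(x,y)$ is $|N|(1-q/\mu)^j$. This number determines $j$. For the last claim, consider an element with the largest number of non-trivial components.
\end{proof}

\begin{lem}\label{lem:action}
The relation $xP=x'P$ is $\mathcal R$-definable.
\end{lem}
\begin{proof}
Let $Y$ be the set of those $y\in N$ that have exactly two non-trivial components, one of order $2$ at a position $i(y)$ and one of larger order at a position $j(y)$. By Lemma~\ref{lem:support}, both $Y$ and the set $Y_1$ of elements with exactly one non-trivial component are $\mathcal R$-definable. Every ordered pair of distinct positions equals $(i(y),j(y))$ for some $y\in Y$.

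Let $y,y'\in Y$. By Theorem~\ref{thm:bgh}, $i(y)=i(y')$ if and only if there is $u\in Y_1$ such that $\Theta(y,u)$ and $\Theta(y',u)$ each contain a type whose first entry has order $2$. The condition $j(y)=j(y')$ is expressed in the same way, with first entries of larger order. Write $y\simeq y'$ if both conditions hold.

We claim that for $x\in G$ and $y\in Y$ the following are equivalent:
\begin{enumerate}
\item $xS_{i(y)}x^{-1}=S_{j(y)}$;
\item for some $y'\simeq y$, the set $\Theta(y',xy'x^{-1})$ contains a type whose first entry has order greater than $2$ and whose second entry has order $2$.
\end{enumerate}
Assume~2. The first entry shows that the type arises at position $j(y)$. The second entry shows that this is the position to which $x$ moves $i(y)$. Now assume~1. Choose an involution $b\in S_{j(y)}$ and an element $a$ with $\langle a,b\rangle=S_{j(y)}$. Dihedral groups are solvable, so $a$ has order greater than $2$. Then $y':=(x^{-1}bx)\,a$ satisfies $y'\simeq y$, and the components of $y'$ and $xy'x^{-1}$ at position $j(y)$ are $a$ and $b$. This proves the claim.

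The set $\Theta(y',xy'x^{-1})$ is determined by $\rho(x,y')$. So Condition~2 is an $\mathcal R$-formula $\alpha(x,y)$, with $y'$ as the third variable. A permutation is determined by the pairs of distinct points $(i,j)$ for which it maps $i$ to $j$. Hence $xP=x'P$ if and only if $\alpha(x,y)\leftrightarrow\alpha(x',y)$ holds for all $y\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By Lemma~\ref{lem:logic} it suffices to show that groups $G\approx H$ have the same composition factors. Since $|G|=|H|$, we only need to compare the non-abelian ones. We use induction on $|G|$, the trivial group being clear. By Part~2 of Lemma~\ref{lem:transfer} we may assume that $R(G)=1$ and $R(H)=1$.

Define $N$, $P$ and $C:=C_G(N)$ as above, and let $N^*$, $P^*$ and $C^*$ be the corresponding subgroups of $H$. Lemmas~\ref{lem:transfer}, \ref{lem:socle}, \ref{lem:support} and~\ref{lem:action} give
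\[
N\cong N^*,\qquad C\approx C^*,\qquad G/P\approx H/P^*.
\]
We have $1\neq N\leq P$ and $N\cap C=1$, so the induction hypothesis applies to $C$ and to $G/P$. The group $P/(N\times C)$ embeds into $\prod_i\operatorname{Out}(S_i)$ and is therefore solvable. Thus the non-abelian composition factors of $G$ are those of $N$, $C$ and $G/P$ taken together. The same holds for $H$, and the theorem follows.
\end{proof}

\section{Conclusion}
Unique factorization into indecomposable groups holds on every level $k\geq3$ of the Weisfeiler-Leman hierarchy, and it fails on level $2$. Cancellation holds on all levels. In particular, the dimension of a group can be read off from its indecomposable factors as soon as one of them has dimension at least $3$.

For composition factors, dimension $2$ is optimal in Version~II. In Version~I we have shown that dimension $3$ suffices, but we have not decided the case $k=2$. There the algorithm only sees the map $x\mapsto x^2$, and the question is whether two groups with isomorphic squaring maps can have different composition factors.

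\end{document}
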